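\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\spg}{\mathfrak{sp}}
\newcommand{\pca}{\mathcal{P}}
\newcommand{\cca}{\mathcal{C}}
\newcommand{\aca}{\mathcal{A}}
\newcommand{\zca}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gl}{\mathrm{GL}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{sc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Ricg}{\Ric^{\gamma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
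\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Canonical compatible metrics on Lie groups]{Canonical compatible metrics for geometric structures on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lauret proved that, for an invariant geometric structure on a nilpotent Lie group, the minimal compatible metrics are the invariant Ricci solitons, that they are characterized by an algebraic equation, and that they are unique up to isometry and scaling. We find the exact range of this theorem. It holds for all geometric structures on a simply connected Lie group if and only if the group is unimodular and its scalar curvature is a concave function of the left invariant metric. This includes every unimodular group with nonnegative Killing form, and so every unimodular completely solvable group. The unimodular groups with nonnegative Killing form are precisely those for which the theorem survives products with nilpotent groups, even if only almost-complex or only almost-symplectic structures are considered. We also show that the theorem fails for symplectic forms on some unimodular solvable groups of real type.
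\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A left invariant symplectic or complex structure on a Lie group has many compatible metrics, and one would like to select one of them by means of its curvature. J. Lauret \cite{L1} found a way to do so on nilpotent groups, where the Ricci operator is a moment map. The purpose of this paper is to determine the Lie groups on which his theorem is true.

\subsection{Minimal compatible metrics}
Let $G$ be a Lie group of dimension $n$, with Lie algebra $\ggo$, Lie bracket $\mu$ and Killing form $B$. All groups carrying metrics are connected and simply connected, and all metrics and structures are left invariant. Given a geometric structure $\gamma$ on $G$, integrable or not, and a compatible metric $g$, the {\it invariant Ricci operator} $\Ricg_g$ is the orthogonal projection of the Ricci operator onto the Lie algebra of the stabilizer of $\gamma$. The metric is {\it minimal} if it minimizes $|\Ricg|$ once the scalar curvature $\scal$ is normalized. It is an {\it invariant Ricci soliton} if the normalized flow defined by $\Ricg$ moves it by diffeomorphisms. Precise definitions are given in Section \ref{geometric}.

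We say that {\it Lauret's theorem holds for} $(G,\gamma)$ if the conditions
\begin{itemize}
\item[(i)] $g$ is minimal,
\item[(ii)] $g$ is an invariant Ricci soliton,
\item[(iii)] $\Ricg_g=cI+D$ with $c\in\RR$ and $D\in\Der(\ggo)$,
\end{itemize}
on a compatible metric $g$ are equivalent, and any two metrics satisfying them are isometric up to scaling. By \cite[Theorem 1.1]{L1}, this is the case whenever $G$ is nilpotent. Let $\pca=\Gl(n)/\mathrm{O}(n)$ be the symmetric space of all metrics on $G$. Our main result is the following.

\begin{theorem}\label{main}
Lauret's theorem holds for every geometric structure on a Lie group $G$ if and only if $G$ is unimodular and $\scal:\pca\to\RR$ is concave along geodesics. In that case, any two minimal metrics for a structure $\gamma$ differ by a linear map which preserves $\gamma$ and is a positive multiple of an automorphism of $\ggo$.
\end{theorem}

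For unimodular groups, concavity lies strictly between two familiar conditions. It follows from $B\geq 0$, and it implies that $G$ is of {\it real type}, that is, $G$ is solvable and every $\ad X$ with purely imaginary spectrum is nilpotent. In particular, the theorem covers all unimodular completely solvable groups. When products are allowed, the answer becomes purely algebraic, and each of the classical types of structure suffices to detect it.

\begin{theorem}\label{stable}
The following conditions on a Lie group $G$ are equivalent:
\begin{itemize}
\item[(a)] $G$ is unimodular and $B\geq 0$.
\item[(b)] For every nilpotent $N$, Lauret's theorem holds for every geometric structure on $G\times N$.
\item[(c)] For every nilpotent $N$, each almost-complex structure on $G\times N$ has at most one minimal metric up to isometry and scaling.
\end{itemize}
In {\rm (c)}, `almost-complex' may be replaced by `almost-symplectic' or by `almost-hypercomplex'.
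\end{theorem}

Thus (a) describes the largest class of Lie groups which contains the nilpotent ones, is closed under direct products and satisfies Lauret's theorem. On the groups of Theorem \ref{main}, we also reduce the existence of a minimal metric to the same problem in invariant theory as in the nilpotent case (Proposition \ref{existence}).

\subsection{Earlier work and the approach}
It is observed in \cite[Remark 4.6]{L1} that the nilpotent theory extends to all Lie groups if the Ricci operator is replaced by the moment map of the bracket, at the price of losing its geometric meaning. Here we keep the true Ricci curvature. In the absence of a structure ($\gamma=0$), Lauret \cite{L2} proved the uniqueness of solutions to (iii) on solvable groups. Lauret and Will proved that these are the only global maxima of $\scal^2/|\Ric|^2$ on unimodular solvable groups and on some non-unimodular ones \cite{LW1,LW2}. Theorem \ref{stable} shows that their unimodular result does not extend to geometric structures. In the symplectic case the flow is the anti-complexified Ricci flow of \cite{LeW}; see \cite{L3} for its behavior on Lie groups.

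The use of the geodesics of $\pca$ in the study of scalar curvature, and the role of the condition $B\geq 0$, go back to Heber \cite{H}. Recently, Fusi, Lafuente and Stanfield \cite{FLS}, in their work on generalized Ricci flows on groups with $B\geq 0$, interpreted the Ricci curvature as a moment map on an enlarged space of brackets. Combined with the method of \cite{L1}, that idea offers another route to the implication from (a) to (b) in Theorem \ref{stable}. To reach all the groups in Theorem \ref{main}, we work directly with the function $\log(-\scal)$ in Section \ref{convex}. The arguments there are modeled on the treatment of Kempf--Ness functions by convexity in \cite{GRS,HS}.

For the converse statements we vary the bracket, as in \cite{L1}, and use degenerations to almost abelian algebras, as in \cite{M,LW1}. In Section \ref{folds} we isolate a form of non-uniqueness which is stable under perturbation, and hence passes from a degeneration to the group itself. In Section \ref{almost} we transfer it to the classical structures, by adding a nilpotent factor which confines the metric to a neighborhood of a prescribed geodesic.

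\subsection{Examples}
One might hope that integrability of the structure makes the hypotheses superfluous. The next result, proved in Section \ref{integrable}, rules out the two most natural extensions for symplectic forms.

\begin{theorem}\label{counter}
In each of the following classes there is an example with a compatible metric which satisfies {\rm (iii)} and is not minimal:
\begin{itemize}
\item[(a)] symplectic structures, and also complex structures, on non-unimodular completely solvable groups of dimension $8$;
\item[(b)] symplectic structures on unimodular groups of real type.
\end{itemize}
\end{theorem}

We do not know whether part (b) has an analogue for integrable complex structures.

\section{Compatible metrics and scalar curvature}\label{geometric}

Notation and curvature formulas are collected in the Appendix. For $h\in\Gl(\ggo)$ and $g\in\pca$, write $h^*g=g(h\cdot,h\cdot)$. The geodesics of $\pca$ through $g$ are the curves $(e^{tE})^*g$, where $E$ is $g$-symmetric. We identify the velocity of such a curve with $E$, and set $|E|^2=\tr E^2$.

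\begin{definition}
A {\it geometric structure} is a finite set $\gamma$ of tensors on $\ggo$, together with an orbit $\cca=\{h^*g_0:h\in H_\gamma\}$ of its stabilizer $H_\gamma\subset\Gl(\ggo)$, where $H_\gamma$ is closed under transposition relative to $g_0$. The metrics in $\cca$ are called {\it compatible}.
\end{definition}

This includes almost-symplectic, almost-complex and almost-hypercomplex structures with their usual compatible metrics. For $g\in\RR_{>0}\cca$, let $\pg_\gamma=\pg_\gamma(g)$ be the space of $g$-symmetric elements of the Lie algebra $\hg_\gamma$ of $H_\gamma$, and let $\Ricg_g$ be the orthogonal projection of $\Ric_g$ onto $\pg_\gamma$. By the polar decomposition of self-adjoint real algebraic groups, $\cca=\{(e^E)^*g:E\in\pg_\gamma\}$ for any $g\in\cca$. Hence $\cca$ is a complete totally geodesic submanifold of $\pca$, with tangent spaces $\pg_\gamma$.

\begin{definition}[\cite{L1}]
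A metric $g\in\cca$ is {\it minimal} if $|\Ricg_g|\leq|\Ricg_{g'}|$ for all $g'\in\RR_{>0}\cca$ with $\scal(g')=\scal(g)$. It is an {\it invariant Ricci soliton} if the solution in $\RR_{>0}\cca$ of
\begin{equation}\label{flow}
\frac{d}{dt}g_t=-g_t(\Ricg_{g_t}\cdot,\cdot)+\frac{|\Ricg_{g_t}|^2}{\scal(g_t)}\,g_t,\qquad g_0=g,
\end{equation}
equals $\varphi_t^*g$ for a one-parameter group of diffeomorphisms $\varphi_t$ of $G$. Metrics with $\Ricg_g=0$ are always counted as solitons.
\end{definition}

Competitors may be rescaled, in accordance with the proof in \cite{L1}, which takes place in projective space. If $\scal<0$ on $\cca$, the minimal metrics are therefore the minima of $|\Ricg|/|\scal|$ on $\cca$.

For unimodular groups we write $f=-\scal$, as a function of the metric or of the bracket. The first assertion below is essentially \cite[Lemma 3.4]{BL}.

\begin{lemma}\label{rigid}
Let $G$ be unimodular, non-abelian and of real type. Then there is $c>0$ such that $f(\lambda)\geq c|\lambda|^2$ for all $\lambda\in\Gl(\ggo).\mu$. In particular,
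$$
\Phi=\tfrac12\log f
$$
is an analytic function on $\pca$. If $\Phi((e^{tE})^*g)$ is affine with slope $a$ on some interval, then $E+aI\in\Der(\ggo)$.
\end{lemma}

\begin{proof}
By Lie's theorem, the eigenvalues of $\ad X$ are given by linear maps $\chi_j:\ggo\to\mathbb{C}$. Since $G$ is of real type, $\sum(\operatorname{Im}\chi_j)^2\leq C\sum(\operatorname{Re}\chi_j)^2$ for some $C$. Given a metric, let $\{Y_i\}$ be an orthonormal basis of the orthogonal complement of the nilradical $\ngo$, and let $A_i=\ad Y_i|_\ngo$. By \eqref{f},
$$
f=\tfrac14|\mu|_{\ngo\times\ngo}|^2+\tfrac14\sum|\mu(Y_i,Y_j)|^2+\sum|S(A_i)|^2 .
$$
Schur's triangular form gives $\sum_j(\operatorname{Re}\chi_j(Y_i))^2\leq|S(A_i)|^2$. Hence $|A_i|^2=2|S(A_i)|^2-\tr A_i^2\leq(2+C)|S(A_i)|^2$, which proves the estimate.

In the last assertion, $f(e^{t(E+aI)}.\mu)=e^{-2at}f(e^{tE}.\mu)$ is constant on $\RR$ by analyticity. Thus $e^{t(E+aI)}.\mu$ is bounded. As $E+aI$ acts on brackets as a symmetric operator, it annihilates $\mu$.
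\end{proof}

For a square matrix $A$ of size $n-1$, let $\mu_A$ be the almost abelian bracket defined in the Appendix. For $0\neq Y\in\ggo$, let $A_Y$ be the map induced by $\ad Y$ on $\ggo/\RR Y$.

\begin{lemma}\label{degen}
If $A$ lies in the closure of the conjugacy class of $A_Y$, then $\mu_A\in\overline{\Gl(\ggo).\mu}$.
\end{lemma}

\begin{proof}
Write $\mu$ in a basis $Y,\eps X_1,\dots,\eps X_{n-1}$ and let $\eps\to 0$. The limit is $\mu_A$, where $A$ is the matrix of $A_Y$ in the arbitrary basis $\{X_i\}$ of $\ggo/\RR Y$.
\end{proof}

Recall that the closure of a conjugacy class contains the block diagonal part of each block triangular member. In particular, it contains a normal matrix.

\begin{proposition}\label{between}
Let $G$ be unimodular. If $B\geq 0$, then $\scal$ is concave. If $\scal$ is concave, then $G$ is of real type.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{der}. Suppose that $G$ is not of real type. Then some $\ad Y$ has purely imaginary spectrum and is not nilpotent; if $\ggo$ is not solvable, take $Y\neq 0$ in the compact part of a Cartan decomposition of a Levi factor. After rescaling $Y$, Lemma \ref{degen} applies to
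\begin{equation}\label{elliptic}
A=\left[\begin{smallmatrix}1/2&1\\-1&-1/2\end{smallmatrix}\right]\oplus A',\qquad A'\ \text{skew-symmetric}.
\end{equation}
For $E=\diag(r,\frac12,-\frac12,0,\dots,0)$, formula \eqref{aa} gives
\begin{equation}\label{ellipticf}
f(e^{tE}.\mu_A)=e^{-2rt}\big(\cosh 2t-\tfrac12\big),
\end{equation}
which is not convex if $r=1$. But if $\scal$ is concave, then $f(e^{tE}.\lambda)$ is convex for all $\lambda$ in the orbit of $\mu$, and hence for all $\lambda$ in its closure.
\end{proof}

\section{Convexity and minimal metrics}\label{convex}

In this section $G$ is unimodular, $\scal$ is concave, and $\gamma$ is any geometric structure. Propositions \ref{equiv} and \ref{unique} prove the `if' part and the last assertion of Theorem \ref{main}. Everything is trivial if $G$ is abelian, so we assume that it is not. Lemma \ref{rigid} then applies.

The function $\Phi$ is convex. Indeed, let $u(t)=f((e^{tE})^*g)$. Replacing $E$ by $E+aI$ shows that $e^{-2at}u$ is convex. Thus $u''-4au'+4a^2u\geq 0$ for all $a\in\RR$, that is, $uu''\geq(u')^2$. By \eqref{der}, the gradient of $\Phi|_\cca$ is
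$$
\beta_g=\Ricg_g/f(g),
$$
and the minimal metrics are the minima of $|\beta|$. The closed subgroup
$$
\aca=H_\gamma\cap\RR_{>0}\Aut(\ggo)
$$
of $\Gl(\ggo)$ acts isometrically on $\cca$. Each $a\in\aca$ changes $\Phi$ by a constant, and $\beta_{a^*g}=a^{-1}\beta_ga$.

\begin{proposition}\label{equiv}
Conditions {\rm (i)}, {\rm (ii)} and {\rm (iii)} are equivalent.
\end{proposition}

\begin{proof}
Let $\sigma(t)$ be the negative gradient trajectory of $\Phi|_\cca$ starting at $g$. Along it, $\frac{d}{dt}|\beta|^2=-2\Hess\Phi(\beta,\beta)\leq 0$. Suppose that
\begin{equation}\label{const}
|\beta_{\sigma(t)}|\ \text{is constant for small}\ t\geq 0.
\end{equation}
Since the Hessian is semidefinite, $\nabla_\beta\beta=0$ along $\sigma$. So $\sigma(t)=(e^{-t\beta_g})^*g$, and $\Phi\circ\sigma$ is affine with slope $-|\beta_g|^2$. Lemma \ref{rigid} yields
\begin{equation}\label{betader}
\beta_g+|\beta_g|^2I\in\Der(\ggo),
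\end{equation}
and (iii) follows. Clearly (i) implies \eqref{const}.

Assume (ii). Then $f(g_t)$ is constant, so up to scaling $g_t$ equals $\sigma(f(g)t/2)$. Since $\frac{d}{dt}g_t=\varphi_t^*(\frac{d}{ds}|_0\,g_s)$, the spectrum of $\beta_{g_t}+|\beta_{g_t}|^2I$ is constant. Put $\tau=\tr\beta_{g_t}$. Looking at the traceless part and at the trace, we find that $|\beta_{g_t}|^2-\tau^2/n$ and $\tau+n|\beta_{g_t}|^2$ are constant. Hence so is $\tau+\tau^2$, and by continuity so is $\tau$. This gives \eqref{const}.

Now assume (iii). Then $D$ is symmetric, and $\tr(\Ric_gD)=0$ by \eqref{der}. Therefore $|\Ricg_g|^2=c\scal(g)$, which is \eqref{betader}. The automorphisms $e^{-tD/2}$ belong to $\RR_{>0}H_\gamma$, so the metrics $g_t=(e^{-tD/2})^*g$ all have $\Ricg_{g_t}=cI+D$. They solve \eqref{flow}, and (ii) holds. Furthermore $e^{t\beta_g}\in\aca$, so $\sigma(t)=(e^{-t\beta_g})^*g$ for all $t$. For any $g'\in\cca$ and $t>0$, convexity gives
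$$
\Phi(g)-t|\beta_g|^2=\Phi(\sigma(t))\geq\Phi(g')-|\beta_{g'}|\big(d(g',g)+t|\beta_g|\big).
$$
Letting $t\to\infty$ we obtain $|\beta_g|\leq|\beta_{g'}|$, which is (i).
\end{proof}

\begin{proposition}\label{unique}
The minimal metrics, if there are any, form one $\aca$-orbit.
\end{proposition}

\begin{proof}
Let $g,g'$ be minimal, with gradients $\beta,\beta'$. The distance between two negative gradient trajectories of a convex function on a Hadamard manifold is nonincreasing \cite[Lemma A.1]{GRS}. Here the trajectories are $(e^{-t\beta})^*g$ and $(e^{-t\beta'})^*g'$, so $a_t=e^{-t\beta'}e^{t\beta}$ stays in a compact subset of $\aca$ for $t\geq 0$. Its entries are linear combinations of real exponentials. Hence $a_t$ converges to some $a\in\aca$ as $t\to\infty$.

From $e^{-s\beta'}ae^{s\beta}=a$ we get $a^{-1}\beta'a=\beta$, so the gradient at $a^*g'$ is $\beta$. Write $a^*g'=(e^E)^*g$ with $E\in\pg_\gamma(g)$. The convex function $\Phi((e^{sE})^*g)$ has derivative $\tr\beta E$ both at $s=0$ and at $s=1$, so it is affine in between. By Lemma \ref{rigid}, $e^E\in\aca$.
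\end{proof}

\begin{remark}\label{relative}
The two proofs only need $f$ to be convex, and bounded below by a positive multiple of $|\mu|^2$, on $\RR_{>0}\cca$. They therefore apply to some particular structures on other groups. An example is any almost-complex structure $J$ on a unimodular group with $B+B(J\cdot,J\cdot)\geq 0$, since only this part of $B$ contributes to \eqref{f} on $\cca$.
\end{remark}

The same arguments apply to $\Phi_0=\frac12\log\frac14|\mu|^2$, with $\Ricg$ replaced by the projection $M^\gamma$ of the moment map $M$ onto $\pg_\gamma$. An orbit $H_\gamma.\mu$ containing a bracket $\lambda$ with $M^\gamma_\lambda\in\RR I+\Der(\lambda)$ is called {\it distinguished}; see \cite{J} for the theory of such orbits.

\begin{proposition}\label{existence}
$(G,\gamma)$ admits a minimal metric if and only if the orbit $H_\gamma.\mu$ is distinguished.
\end{proposition}

\begin{proof}
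Let $g$ be minimal and $\beta=\beta_g$. Consider the totally geodesic submanifold $\cca_\beta=\{(e^E)^*g:E\in\pg_\gamma,\ [E,\beta]=0\}$, and on it the affine function $\ell((e^E)^*g)=\tr\beta E$, whose gradient is $\beta$. At each point of $\cca_\beta$ the derivation \eqref{betader} is symmetric. So $\beta$ commutes with $M$ and $\Ric$, and hence with their projections onto $\hg_\gamma$. Thus the gradients of $\Phi|_\cca$ and $\Phi_0|_\cca$ are tangent to $\cca_\beta$.

The convex function $\Phi-\ell$ attains its minimum on a set $\zca\ni g$. Let $\aca'$ be the group of elements of $\aca$ which commute with $\beta$ and preserve $\Phi-\ell$. It is transitive on $\zca$ by Lemma \ref{rigid}, so the closed tubes around $\zca$ are compact modulo $\aca'$. By convexity, $\Phi-\ell$ then tends to infinity with the distance to $\zca$. Now $\Phi_0-\Phi$ is $\aca$-invariant, and it is bounded by Lemma \ref{rigid}. Hence $\Phi_0-\ell$ also attains a minimum on $\cca_\beta$. There the gradient of $\Phi_0|_\cca$ is $\beta\in\RR I+\Der(\ggo)$, so the orbit is distinguished. The converse follows by exchanging $\Phi$ and $\Phi_0$.
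\end{proof}

\section{Degenerations and non-uniqueness}\label{folds}

We now fix an inner product on $\ggo$ and vary the bracket. For a Lie bracket $\lambda$ and a symmetric map $E$, put
$$
\lambda_t=e^{tE}.\lambda,\qquad\psi(t)=\tr(\Ric_{\lambda_t}E),\qquad F(\lambda)=|\Ric_\lambda|^2/\scal(\lambda)^2 .
$$
The function $F$ is invariant under isometry and scaling.

\begin{definition}
The pair $(\lambda,E)$ is a {\it fold} if $\psi$ has two simple zeros $t_1,t_2$ such that $\lambda_{t_1}$ and $\lambda_{t_2}$ have different nonzero scalar curvatures and different values of $F$. We say that $G$ {\it has a fold} if there is one with $\lambda\in\Gl(\ggo).\mu$.
\end{definition}

Being a fold is an open condition on $(\lambda,E)$. So it is enough to find $\lambda$ in the closure of the orbit, and $E$ may be taken in any dense set.

Call $G$ {\it hyperbolic} if $\mu(X,Y)=l(X)Y-l(Y)X$ for some nonzero $l\in\ggo^*$. Every metric on such a group corresponds to some $\mu_{aI}$ with $a\neq 0$, and is Einstein.

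\begin{proposition}\label{fold}
Suppose that $G$ is not hyperbolic, and that either $G$ is not unimodular or $\scal$ is not concave. Then $G$ has a fold.
\end{proposition}

\begin{proof}
We start with a computation. Let
\begin{equation}\label{model}
A=\left[\begin{smallmatrix}p&x\\y&q\end{smallmatrix}\right]\oplus A',\qquad E=\diag\big(r,s+\tfrac12,s-\tfrac12,s,\dots,s\big),
\end{equation}
where $A'$ is normal and $|x|=|y|\neq 0$. Then $e^{tE}.\mu_A=e^{-rt}\mu_{A_t}$, where $A_t$ is obtained by replacing $x,y$ with $e^tx,e^{-t}y$. Put $\tau=\tr A$ and $z=|S(A_t)|^2$, which is $x^2\cosh 2t$ plus a constant.

Let $P$ and $K$ be the traceless symmetric part and the skew-symmetric part of the first block of $A_t$. Then $\sigma=z-|P|^2\geq 0$ and $d=|P|^2-|K|^2$ do not depend on $t$, and $|[A_t,A_t^{\top}]|^2=8|P|^2|K|^2$. By \eqref{aa},
\begin{gather}
e^{2rt}\psi(t)=x^2\sinh 2t-rz-\tau\big(\tfrac{p-q}{2}+s\tau\big),\qquad\scal=-e^{-2rt}(z+\tau^2),\label{psi}\\
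F=\frac{z(z+\tau^2)+2(z-\sigma)(z-\sigma-d)}{(z+\tau^2)^2}.\label{Fz}
\end{gather}

{\it Case 1: $G$ is not unimodular.} If $A_Y$ were scalar whenever $\tr\ad Y\neq 0$, it would be scalar for all $Y$ by continuity, and $G$ would be hyperbolic. So some $A_Y$ has nonzero trace and is not scalar. It has an invariant plane on which it is not scalar. By Lemma \ref{degen}, the orbit closure contains $\mu_A$ with $A$ as in \eqref{model} and $\tau\neq 0$.

Take $r=\coth 2$. By \eqref{psi}, $e^{2rt}\psi(t)=C-x^2\cosh(2t-2)/\sinh 2$, where $C$ can be prescribed by the choice of $s$. So for any $\delta>0$ we can arrange that $1\pm\delta$ are simple zeros. Since $r>1$, the scalar curvatures at these zeros differ for large $\delta$. The rational function \eqref{Fz} is less than $1$ at $z=\sigma$ and tends to $3$ at infinity, so it is strictly monotone for large $z$. The values $z(1\pm\delta)$ are different and tend to infinity with $\delta$. We thus get a fold.

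{\it Case 2: $G$ is unimodular and not of real type.} Use the matrix \eqref{elliptic}, for which $z=\cosh 2t-\frac12$ and $F=3+3/z$. By \eqref{ellipticf} and \eqref{der}, $2\psi=(e^{-2rt}z)'$. On $[0,\infty)$, the function $z'/z$ increases from $0$ until its only critical point, given by $\cosh 2t=2$, and then decreases to $2$. For $r$ slightly larger than $1$, $\psi$ therefore has exactly two positive zeros, and they are simple. The values of $F$ there differ, and so do those of $\scal$, by Rolle's theorem.

{\it Case 3: $G$ is unimodular and of real type, and $\scal$ is not concave.} Then $\Phi$ is defined and is not convex. Since $B$ is not nonnegative, some $\ad Y$ has a non-real eigenvalue. The analytic function $F$ is not constant on $\pca$. Indeed, let $A$ be a normal matrix with the eigenvalues of $A_Y$. By \eqref{aa}, $F(\mu_A)=1$, whereas $F>1$ at the non-normal conjugates of $A$, and Lemma \ref{degen} applies to all of them. So we can choose the inner product $g$ in such a way that $dF_g\neq 0$ and $\Hess_g\Phi$ takes a negative value.

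This Hessian also takes a positive value. We may assume that $Y$ is orthogonal to the nilradical $\ngo$. The skew-symmetric part $K$ of $\ad Y|_\ngo$ is nonzero on some $K$-invariant plane. The traceless symmetric maps supported on this plane form a two-dimensional space, so one of them, $E\neq 0$, satisfies $df_g(E)=0$. As $[E,K]\neq 0$ and $EY=0$, we have $E.\mu\neq 0$. Moreover $B_\mu E=0$, and \eqref{der} gives $\Hess_g\Phi(E,E)>0$.

After a perturbation and a change of sign, we find symmetric maps $E_\pm$ with $\pm\Hess_g\Phi(E_\pm,E_\pm)>0$ and $dF_g(E_\pm)>0$. For $E$ in the segment joining them, let $v_E(t)=\frac{d}{dt}\Phi((e^{tE})^*g)$. If $\eps$ is small, then $F$ is strictly increasing on $[0,\eps]$ along all these geodesics, and $v_E(\eps)-v_E(0)$ has opposite signs at $E_+$ and $E_-$. Choose $E$ with $v_E(\eps)=v_E(0)$.

The function $v=v_E$ is not constant, since otherwise $F$ would be constant along the geodesic by Lemma \ref{rigid}. Being analytic, $v$ has a strict local extremum in $(0,\eps)$. Near it there are $t_1<t_2$ with $v(t_1)=v(t_2)=a$, $v'(t_i)\neq 0$ and $v\neq a$ on $(t_1,t_2)$. For the pair $(\mu,E+aI)$ we have
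$$
\psi(t)=\tfrac12\tfrac{d}{dt}f(\mu_t)=(v(t)-a)f(\mu_t),
$$
so this pair is a fold.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Any symmetric $E\neq 0$ with integer eigenvalues $a_1,\dots,a_n$ spans $\hg_\gamma$ for some structure $\gamma$. To see this, take an orthonormal eigenbasis $\{X_i\}$. Let $\gamma$ consist of the projections onto the lines $\RR X_i$ and of the tensors $X_1^{\otimes k_1}\otimes\dots\otimes X_n^{\otimes k_n}$. Here $k$ runs through a basis of the lattice $\{k\in\mathbb{Z}^n:\sum k_ia_i=0\}$, and negative powers refer to the dual basis. For this structure, $\cca$ is the geodesic with velocity $E$, and $\Ricg=\psi(t)E/|E|^2$ along it.

If $G$ has a fold, we may take $E$ with rational eigenvalues, and then rescale it so that they are integers. We obtain two compatible metrics with $\Ricg=0$. Both are minimal, and $F$ shows that they are not isometric up to scaling.

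By Proposition \ref{fold}, only the hyperbolic groups remain. Let $E$ be the orthogonal projection onto a line which is neither contained in $\Ker l$ nor orthogonal to it. Every compatible metric has $\Ricg=\frac{\scal}{n}E$, so all of them are minimal. But $E$ does not preserve $\Ker l=\mu(\ggo,\ggo)$, so (iii) fails.
\end{proof}

The next proposition brings the Killing form into play.

\begin{proposition}\label{product}
If $G$ does not satisfy condition {\rm (a)} of Theorem \ref{stable}, then $G\times N$ has a fold for some nilpotent $N$.
\end{proposition}

\begin{proof}
If $G$ is not unimodular, apply Proposition \ref{fold} to $G\times\RR$, whose Lie algebra has nonzero center and so is not hyperbolic. Otherwise $B(Y,Y)<0$ for some $Y$, and it is enough to find $N$ such that $\scal$ is not concave for $G\times N$.

Let $W$ be the Fitting component of $\ggo$ on which $\ad Y$ is invertible, with any inner product, and let $A=\ad Y|_W$. Since $\tr A^2<0$, there is an integer $k\geq 2$ with
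$$
b=|A|^2/k+\tr A^2<0.
$$
Let $C$ be multiplication by $x$ on $W[x]/x^{k-1}(x-A)W[x]$. As $A$ is invertible, $C$ is conjugate to $A\oplus C_0$ with $C_0$ nilpotent. Let $\ngo=\RR Y'\ltimes\RR^m$, where $Y'$ acts by $C_0$. Lemma \ref{degen}, applied to $Y+Y'$, shows that $\ggo\oplus\ngo$ degenerates to $\lambda=\mu_{C\oplus 0}$.

In the variable $y=x-A/k$, the polynomial $x^{k-1}(x-A)$ is monic of degree $k$ and has no term of degree $k-1$. Relative to $W\oplus yW\oplus\dots\oplus y^{k-1}W$, the matrix of $C$ thus has identity blocks just below the diagonal and blocks $A/k$ on the diagonal. All its other nonzero blocks are above the diagonal. Use the direct sum inner product, and let $E$ be $jI$ on $y^jW$ and zero on the orthogonal complement of these spaces. Since $\tr C^2=\tr A^2$,
$$
2f(e^{t(E+I)}.\lambda)=(k-1)\dim W+be^{-2t}+O(e^{-4t}),\qquad t\to\infty.
$$
This function approaches a finite limit from below, so it is not convex.
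\end{proof}

\section{Applications}\label{exa}

\subsection{Almost-complex and almost-symplectic structures}\label{almost}
Fix one of the three types of structure in Theorem \ref{stable}. The space $\pg_\gamma$ consists of the symmetric maps which commute with $J$ (almost-complex), commute with $J_1,J_2,J_3$ (almost-hypercomplex), or anticommute with $J$ (almost-symplectic, $\omega=\la J\cdot,\cdot\ra$).

\begin{lemma}\label{gadget}
For a dense set of symmetric maps $E$ of a Euclidean space $\ggo$, there are a Euclidean space $\mg\supset\ggo$, a nilpotent bracket $\nu\neq 0$ on $\mg$ and a compatible structure $\gamma$ of the given type with the following properties. Here $\zg$ is the space of central vectors orthogonal to $\nu(\mg,\mg)$.
\begin{itemize}
\item[(1)] $\Ricg_\nu\in\RR I$.
\item[(2)] $\pg_\gamma\cap\Der(\nu)=\RR\tilde E$, where $\tr\tilde E=0$ and $\tilde E|_\ggo=E$.
\item[(3)] $\ggo\subset\zg$. The kernel of $\Ric_\nu$ is the orthogonal sum $\zg\oplus J\zg$ in the almost-symplectic case, and is $\zg$ in the other two.
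\end{itemize}
\end{lemma}

\begin{proof}
{\it Almost-complex and almost-hypercomplex structures.} We may rescale $E$, so it suffices to treat maps whose eigenvalues are distinct integers $a_i$ with $2\leq|a_i|\leq m$, where $m\geq 3$. Let $\{x_s:|s|\leq m\}$ be the standard basis of $\mg=\mathbb{C}^{2m+1}$ or $\mathbb{H}^{2m+1}$, and put $z_s=Jx_s$ or $J_1x_s$. Identify an orthonormal eigenbasis of $E$ with the vectors $z_{a_i}$. Define the only nonzero brackets by
$$
\nu(x_s,x_t)=c_{s,t}\,z_{s+t},\qquad s>t,\quad|s+t|\leq 1,
$$
where $c_{1,-1}^2=m+1$, $c_{m,-m}^2=2$, $c_{0,-1}^2=2m+3$, and $c_{s,t}=1$ otherwise.

By \eqref{M}, $\Ric_\nu$ is diagonal. Each bracket contributes $-\frac12c_{s,t}^2$ to the entries of $x_s$ and $x_t$, and $\frac12c_{s,t}^2$ to that of $z_{s+t}$. The entries of $x_s$ and $z_s$ add up to $-\frac32$ for every $s$. This proves (1), and (3) is clear.

The entries of $z_1,z_0,z_{-1}$ are $\frac{m}{2},\frac{2m+1}{2},\frac{3m+2}{2}$, and no other entry is positive. Any $Z\in\pg_\gamma\cap\Der(\nu)$ commutes with $\Ric_\nu$. So these three vectors, and hence also $x_0$, are eigenvectors of $Z$. Define $j_z$ by $\la j_zX,Y\ra=\la\nu(X,Y),z\ra$. If $Zz=bz$, then $Zj_z+j_zZ=bj_z$, so $j_z$ maps eigenspaces of $Z$ into eigenspaces. Applying $j_{z_1}$ and $j_{z_0}$ alternately to $x_0$, we see that $Zx_s=b_sx_s$ for all $s$. The relations $b_s+b_t=b_{s+t}$ imposed by the brackets force $b_s=sb_1$. So (2) holds, with $\tilde E=sI$ on the complex or quaternionic line of $x_s$.

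{\it Almost-symplectic structures.} Consider the algebra with orthonormal basis $X_1,\dots,X_5$ and brackets
$$
[X_1,X_2]=X_3,\qquad[X_1,X_3]=X_4,\qquad[X_1,X_4]=[X_2,X_3]=X_5.
$$
Its Ricci operator is $\frac12\diag(-3,-2,-1,0,2)$. Its symmetric derivations are therefore diagonal, and they are the multiples of $D_0=\diag(1,2,3,4,5)$. Let $\mg$ be the orthogonal direct sum of rescaled copies $\ngo_k^\pm$ of this algebra and of lines $\RR z_k^\pm$, where $1\leq k\leq m$. Given $i_1,\dots,i_{m-1}\in\{1,3\}$, define $J$ by pairing the basis vectors as follows:
\begin{itemize}
\item $X_{i_k}\in\ngo_k^\pm$ with $X_2\in\ngo_{k+1}^\mp$, for $k<m$;
\item $X_4\in\ngo_k^\pm$ with $z_k^\pm$;
\item each remaining $X_i\in\ngo_k^+$ with $X_i\in\ngo_k^-$.
\end{itemize}
Scale the brackets of $\ngo_k^+$ and $\ngo_k^-$ by a common factor, chosen inductively so that paired vectors have equal Ricci eigenvalues. Then $\Ricg_\nu=0$.

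Let $Z\in\pg_\gamma\cap\Der(\nu)$. Its component from any summand to a different summand $\ngo_k^\pm$ has values in the center of $\ngo_k^\pm$. This center lies in $[\ngo_k^\pm,\ngo_k^\pm]$, which $Z$ preserves. As $Z$ is symmetric, the component vanishes. So $Z=t_k^\pm D_0$ on $\ngo_k^\pm$, and $ZJ=-JZ$ is equivalent to
$$
t_k^-=-t_k^+,\qquad t_{k+1}^+=\tfrac{i_k}{2}\,t_k^+,\qquad Zz_k^\pm=\mp4t_k^+z_k^\pm.
$$
The solutions form a line of traceless maps. The multiplicative semigroup generated by $\frac12$ and $\frac32$ is dense in $(0,\infty)$. Hence, for suitable $m$, $i_k$ and $t_1^+$, the eigenvalues on $n$ of the vectors $z_k^\pm$ approximate any given $n$ numbers. We identify $\ggo$ with the span of these vectors, and (2) and (3) hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Condition (a) passes to $G\times N$, so it implies (b) by Proposition \ref{between} and Theorem \ref{main}. Clearly (b) implies each version of (c).

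Suppose that (a) fails. By Proposition \ref{product}, we may assume that $(\mu,E)$ is a fold for $G$ itself, with zeros $t_1,t_2$, and that Lemma \ref{gadget} applies to $E$. Extend $\mu$ by zero to $\mg$. For $\eps\neq 0$, the algebra $(\mg,\nu+\eps\mu)$ is the direct sum of $\ggo$ and the nilpotent algebra $(\ggo^\perp,\nu)$. Moreover, $e^{t\tilde E}.(\nu+\eps\mu)=\nu+\eps\mu_t$ has Ricci operator $\Ric_\nu+\eps^2\Ric_{\mu_t}$.

Let $\pi$ be the orthogonal projection onto the traceless part $\pg_0$ of $\pg_\gamma$, and let $\pg_1=\pg_0\cap\tilde E^\perp$. For $\xi\in\pg_1$, the Ricci operator of $e^{\eps^2\xi}.(\nu+\eps\mu_t)$ is an analytic function of the form
\begin{equation}\label{expansion}
R(\eps,\xi,t)=\Ric_\nu+\eps^2\big(L\xi+\Ric_{\mu_t}\big)+O(\eps^3),
\end{equation}
where, by \eqref{M}, $\tr((L\xi)\eta)=\frac12\la\xi.\nu,\eta.\nu\ra$ for all symmetric $\eta$. By (1), $\Psi=\eps^{-2}\pi R$ extends analytically to $\eps=0$. By (2), $\pi L$ is an automorphism of $\pg_1$, and $\tr(\Psi(0,\xi,t)\tilde E)=\psi(t)$. So $\Psi(0,\cdot,\cdot):\pg_1\times\RR\to\pg_0$ has nondegenerate zeros $(\xi_1,t_1)$ and $(\xi_2,t_2)$.

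By the implicit function theorem these zeros persist for small $\eps$. They give two compatible metrics $g_1^\eps,g_2^\eps$ on $(\mg,\nu+\eps\mu,\gamma)$ with $\Ricg\in\RR I$. Both are minimal, because $\tr\Ricg$ is identically $0$ in the almost-symplectic case and equals $\scal$ in the other two.

It remains to distinguish them. By \eqref{expansion}, the sum of those Ricci eigenvalues of $g_i^\eps$ which tend to $0$ is $\eps^2s_i+O(\eps^3)$, where $s_i$ is the trace of the compression of $Q_i=L\xi_i+\Ric_{\mu_{t_i}}$ to $\Ker\Ric_\nu$. The orthogonal projection $\eta$ onto $\zg$ is a derivation of $\nu$, so $\tr Q_i\eta=\scal(\mu_{t_i})$. In the almost-symplectic case $Q_i$ commutes with $J$, since $\pi Q_i=0$. Thus (3) gives $s_i=2\scal(\mu_{t_i})$ in that case, and $s_i=\scal(\mu_{t_i})$ otherwise. In particular, $s_1\neq s_2$.

Suppose that $g_1^\eps$ and $g_2^\eps$ were isometric up to scaling along a sequence $\eps\to 0$. The scaling factors would tend to $1$, as both scalar curvatures tend to $\scal(\nu)\neq 0$. This would force $s_1=s_2$. Hence (c) fails.
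\end{proof}

\subsection{Groups with concave scalar curvature}
From now on all bases are orthonormal, and $X^\flat=\la X,\cdot\ra$.

\begin{example}
The algebra $[X_0,X_1]=X_1$, $[X_0,X_2]=-X_2$ of $\mathrm{Sol}\times\RR$, with the symplectic form $X_0^\flat\wedge X_3^\flat+X_1^\flat\wedge X_2^\flat$, has $\Ricg=-I+\diag(0,1,1,2)$. If we add the bracket $[X_1,X_2]=X_3$, then $JX_0=X_1$, $JX_3=X_2$ is a complex structure with $\Ricg=-\frac54I+\frac54\diag(0,0,1,1)$. Both algebras are unimodular and completely solvable. By Theorem \ref{main}, these metrics are minimal, and are the only minimal ones up to isometry and scaling.
\end{example}

\begin{example}
Let $A$ be a semisimple real matrix with eigenvalues $-2,-2,-2$ and $3\pm4\mathrm{i}$. The group of $\mu_A$ is unimodular and $B(X_0,X_0)=-2$. Nevertheless $\scal$ is concave. Up to scaling, every metric is given by such an $A$. So by \eqref{der} it suffices to show that $|E.\mu_A|^2\geq 4|EX_0|^2$ for symmetric $E$.

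Write $EX_0=rX_0+w$ with $w\in\RR^5$, and let $E'$ be the compression of $E$ to $\RR^5$. The restriction of $E.\mu_A$ to $\RR^5\times\RR^5$ has square norm $2|w|^2|A|_{w^\perp}|^2\geq 16|w|^2$. The remaining components contribute at least $2|C|^2$, where $C=[E',A]-rA$. Now $R=A+2I$ has rank $2$, so $C-2rI=(E'-rI)R-RE'$ has rank at most $4$. Hence $2r$ is an eigenvalue of $C$, and $2|C|^2\geq 8r^2$, as required.

By the proof of Proposition \ref{product}, $\scal$ is not concave for the product of this group with some nilpotent group, although that product is of real type. Thus neither implication in Proposition \ref{between} can be reversed.
\end{example}

\subsection{Symplectic and complex structures}\label{integrable}

\begin{proof}[Proof of Theorem \ref{counter} {\rm (a)}]
The algebra $[X_0,X_1]=X_1$, $[X_0,X_3]=[X_1,X_2]=X_3$, with the symplectic form $X_0^\flat\wedge X_3^\flat+X_1^\flat\wedge X_2^\flat$, has
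$$
\Ric=-\tfrac12\diag(4,5,1,3),\qquad\Ricg=\diag(-\tfrac14,-1,1,\tfrac14).
$$
The algebra $[X_0,X_1]=X_1$, $[X_0,X_2]=X_2$, with the complex structure $JX_0=X_3$, $JX_1=X_2$, has
$$
\Ric=-\diag(2,2,2,0),\qquad\Ricg=-\diag(1,2,2,1).
$$
They satisfy (iii) with $c=-\frac14$ and $c=-1$, respectively. In both cases $a=|\Ricg|^2$ differs from $c\sigma_1$, where $\sigma_1$ is the scalar curvature.

The four-dimensional nilpotent algebra $[X_1,X_2]=X_3$ satisfies (iii) with constant $-\frac54$, both for the symplectic form $X_1^\flat\wedge X_3^\flat+X_2^\flat\wedge X_4^\flat$ and for the complex structure $JX_1=X_2$, $JX_3=X_4$. Rescale its bracket so that the constant becomes $c$, and let $\sigma_2$ be its scalar curvature. Then the product of the two groups satisfies (iii). Moving the metric of the nilpotent factor by $e^{t\Ricg}$ multiplies its curvature by an arbitrary $s>0$. On the product we get
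$$
\frac{|\Ricg|^2}{\scal^2}=\frac{a+s^2c\sigma_2}{(\sigma_1+s\sigma_2)^2},
$$
and $s=1$ is not a critical point because $a\neq c\sigma_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} {\rm (b)}]
We construct a soliton on a completely solvable group and add a rotation to one adjoint map. This preserves the Ricci operator but changes its second variation.

{\it Step 1: the algebra.} For a vector $X$ and a linear map $C$, let $(X^\flat\wedge C)(u,v)=\la X,u\ra Cv-\la X,v\ra Cu$. For any skew-symmetric bilinear map $\lambda$,
\begin{equation}\label{pairing}
\la\lambda,X^\flat\wedge C\ra=2\tr(C^{\top}\ad_\lambda X).
\end{equation}
If $C\in\spg=\spg(\omega)$, then the cyclic sum which defines $d\omega$ vanishes for $X^\flat\wedge C$.

Let $k$ be a large integer. Take a basis consisting of the vectors
$$
Y,\ K,\ U,\ W_i,\ P_m,\ L_{mi},\ Q_r,\ R_r\qquad(i=1,2,\quad 0\leq m\leq k,\quad 1\leq r\leq 2k)
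$$
and of their images under $J$, which we denote by primes. Let $\omega=\la J\cdot,\cdot\ra$. For distinct unprimed basis vectors, let $T(X_1,X_2)\in\spg$ be given by $X_1\mapsto X_2'$, $X_2\mapsto X_1'$. Here and below, maps vanish on the basis vectors not mentioned. Write $[X;X_1,X_2]=X^\flat\wedge T(X_1,X_2)$ and define
\begin{align*}
\nu={}&\sqrt{2p}\,[P_0;Y,K]+\sum_{m,i}\sqrt{2p_m}\,[P_m;W_i,L_{mi}]\\
&+\sum_{r=1}^k\Big(\sqrt{2a}\,[P_r';Q_r,R_r]+\sqrt{\rho}\,[P_0';Q_{k+r},R_{k+r}]\Big),
\end{align*}
where $p_1=\dots=p_k$, $a=(1+2p_1)/3$, $\rho=1-p$ and
\begin{equation}\label{system}
k\rho=4(p+p_0),\qquad 2p_0+kp_1=1+p,\qquad p_0+kp_1+\tfrac73p_1=\tfrac43.
\end{equation}
After dividing the first equation by $k$, this is a linear system for $(p,p_0,kp_1)$. As $k\to\infty$, it tends to a nonsingular system with solution $(1,\frac23,\frac23)$. So for large $k$ all the parameters are positive, and $\rho\to 0$.

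The values of $\nu$ are central, so $\nu$ is a two-step nilpotent Lie bracket. Define $\Sigma\in\spg$ by $U\mapsto U$, $U'\mapsto-U'$. Let $A\in\spg$ be the skew-symmetric map which commutes with $J$ and is given on unprimed vectors by
$$
W_1\mapsto W_2\mapsto-W_1,\qquad L_{m1}\mapsto L_{m2}\mapsto-L_{m1}.
$$
Both maps are derivations of $\nu$, and $\Sigma$, $A$ and $\ad_\nu Y$ are supported on mutually orthogonal subspaces of the ideal $Y^\perp$. Hence, for each $\alpha\in\RR$,
$$
\mu=\nu+Y^\flat\wedge(\sqrt{\rho}\,\Sigma+\alpha A)
$$
is a unimodular Lie bracket of real type for which $\omega$ is closed. Its Killing form is $b\,Y^\flat\otimes Y^\flat$, with $b=2\rho-\alpha^2|A|^2$.

By \eqref{pairing}, the second summand of $\mu$ is orthogonal to $Z.\nu$ for all $Z$. It follows from \eqref{M} and \eqref{aa} that $\Ric_\mu=\Ric_\nu-2\rho\,Y^\flat\otimes Y$. This operator is diagonal. Write $\Ricg_\mu X=-h(X)X$ on basis vectors, so that $h(X')=-h(X)$. A term $\sqrt{2t}\,[X;X_1,X_2]$ of $\nu$ adds $t$ to each of $h(X)$, $h(X_1)$ and $h(X_2)$. Using \eqref{system} we obtain
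\begin{gather*}
h(Y)=1,\qquad h(K)=p,\qquad h(U)=0,\qquad h(W_i)=p_0+kp_1,\\
h(L_{mi})=p_m,\qquad h(P_0)=-p,\qquad h(P_m)=2p_1-a\quad(m\geq 1),
\end{gather*}
while $h(Q_r)=h(R_r)$ is $a$ for $r\leq k$ and $\rho/2$ for $r>k$. For every term of $\nu$, \eqref{system} gives $h(X)+h(X_1)+h(X_2)=1$. Therefore $D=\Ricg_\mu+I$ is a derivation of $\mu$. It does not depend on $\alpha$, and $DY=0$. In particular (iii) holds.

{\it Step 2: a negative direction.} Let $\delta=p_0+kp_1-1$, which tends to $\frac13$. On $\spg_\delta=\{Z\in\spg:[D,Z]=\delta Z\}$, consider the quadratic form
$$
q(Z)=\tfrac14|Z.\mu|^2+\tfrac{b}{2}|Z^{\top}Y|^2.
$$
With $c=\sqrt{p/p_0}$, define
\begin{gather*}
Z_1:\quad W_1\mapsto Y,\quad Y'\mapsto-W_1',\quad K\mapsto-cL_{01},\quad L_{01}'\mapsto cK',\\
Z_2=-\sqrt{p_1}\sum_{m=1}^kT(P_m,L_{m2})^{\top}.
\end{gather*}
Both lie in $\spg_\delta$, and $Z_1.\nu=0$. For $\alpha>0$ and $Z=Z_1+Z_2/\alpha$, we have $Z^{\top}Y=W_1$ and
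$$
Z.\mu=\alpha^{-1}Z_2.\nu-\alpha W_1^\flat\wedge A+Y^\flat\wedge[Z_2,A]+\alpha Y^\flat\wedge[Z_1,A]-\sqrt{\rho}\,W_1^\flat\wedge\Sigma.
$$
Since $Z_2.\nu$ is an orthogonal sum of $k$ terms of norm $O(p_1)$, it tends to $0$ as $k\to\infty$. So does the fifth summand, while the fourth is $O(\alpha)$ uniformly in $k$. By \eqref{pairing}, the second summand is orthogonal to the last three, and
\begin{gather*}
|W_1^\flat\wedge A|^2=2|A|^2-2,\qquad|Y^\flat\wedge[Z_2,A]|^2=4kp_1,\\
\la Z_2.\nu,W_1^\flat\wedge A\ra=2\tr\big(A^{\top}[Z_2,\ad_\nu W_1]\big)=2\sqrt2\,kp_1.
\end{gather*}
The terms containing $|A|^2$ cancel in $q(Z)$, and we are left with
$$
\limsup_{k\to\infty}q(Z)\leq\tfrac23(1-\sqrt2)+O(\alpha).
$$
Thus $q(Z)<0$ for some small $\alpha$ and some large $k$. Fix this $k$. The least eigenvalue $\kappa$ of $q$ is continuous in $\alpha$, and is nonnegative at $\alpha=0$. We can therefore choose $\alpha$ so that $-\delta<\kappa<0$.

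{\it Step 3: the metric is not minimal.} Let $Z\in\spg_\delta$ now be a unit eigenvector for $\kappa$. Let $\Ric_\eps$ and $f_\eps$ refer to the bracket $e^{\eps Z}.\mu$. On $V\oplus\ggo^*$, consider the bilinear form $(\cdot,\cdot)=\frac14\la\cdot,\cdot\ra\oplus\frac{b}{2}\la\cdot,\cdot\ra$ and the vectors $v=(\mu,Y^\flat)$, $v_\eps=e^{\eps Z}.v$. Then $q(Z)=(Z.v,Z.v)$, and by \eqref{f} and \eqref{der},
$$
\tr(\Ric_\eps E)=(E.v_\eps,v_\eps)\qquad\text{for all symmetric }E.
$$
The eigenspaces of $D$ are orthogonal for $(\cdot,\cdot)$, and $D.v=0$. Taking first $E\in\pg_\gamma$ and then $E=D$, we obtain
$$
\Ricg_\eps=\Ricg_0+\eps\kappa(Z+Z^{\top})+O(\eps^2),\qquad\tr(\Ric_\eps D)=\delta\kappa\eps^2+O(\eps^3).
$$
Since $\Ricg_0=D-I$ and $|\Ricg_0|^2=f_0$, it follows that
\begin{align*}
|\Ricg_\eps|^2&=|\Ricg_\eps-\Ricg_0|^2+2\tr\big(\Ric_\eps(D-I)\big)-f_0\\
&=2\kappa(\kappa+\delta)\eps^2+2f_\eps-f_0+O(\eps^3).
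\end{align*}
Now $\kappa(\kappa+\delta)<0$ and $2f_\eps-f_0\leq f_\eps^2/f_0$. So for small $\eps\neq 0$ we have $|\Ricg_\eps|^2/f_\eps^2<1/f_0=|\Ricg_0|^2/f_0^2$, and the metric is not minimal.
\end{proof}

\section{Appendix}\label{app}

We collect some standard formulas (see \cite[7.38]{B} and \cite{L1,LW1}). Fix an inner product $g=\la\cdot,\cdot\ra$ on $\ggo$, with orthonormal basis $\{X_i\}$. For a linear map $A$, write $S(A)=\frac12(A+A^{\top})$ and $|A|^2=\tr AA^{\top}$. The space $V=\Lambda^2\ggo^*\otimes\ggo$ has the norm $|\mu|^2=\sum_{i,j}|\mu(X_i,X_j)|^2$ and the actions
$$
h.\mu=h\mu(h^{-1}\cdot,h^{-1}\cdot),\qquad Z.\mu=Z\mu(\cdot,\cdot)-\mu(Z\cdot,\cdot)-\mu(\cdot,Z\cdot).
$$
The map $h$ is an isometric isomorphism from $(\mu,h^*g)$ to $(h.\mu,g)$, and it preserves $\gamma$ if $h\in H_\gamma$. This is how we pass between metrics and brackets.

Define a symmetric map $M_\mu$ by
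\begin{equation}\label{M}
\tr(M_\mu Z)=\tfrac14\la Z.\mu,\mu\ra,\qquad Z\in\mathfrak{gl}(\ggo).
\end{equation}
Equivalently, $\la M_\mu X,X\ra=-\frac12|\ad_\mu X|^2+\frac14\sum_{i,j}\la\mu(X_i,X_j),X\ra^2$. Let $B_\mu$ be the symmetric map representing the Killing form, and let $U_\mu$ be the vector dual to $\tr\ad_\mu$. Then
$$
\Ric_\mu=M_\mu-\tfrac12B_\mu-S(\ad_\mu U_\mu).
$$
In particular, $\Ric_\mu=M_\mu$ if $\mu$ is nilpotent. If $\mu$ is unimodular, then
\begin{equation}\label{f}
f(\mu)=-\scal(\mu)=\tfrac14|\mu|^2+\tfrac12\tr B_\mu .
\end{equation}
Since $B_{h.\mu}=(h^{-1})^{\top}B_\mu h^{-1}$, for symmetric $E$ we get
\begin{equation}\label{der}
\tfrac{d}{dt}\big|_0f(e^{tE}.\mu)=2\tr(\Ric_\mu E),\qquad\tfrac{d^2}{dt^2}\big|_0f(e^{tE}.\mu)=|E.\mu|^2+2\tr(B_\mu E^2).
\end{equation}

A symmetric derivation $D$ commutes with $M_\mu$, because $\tr(M_\mu[D,Z])=0$ for all $Z$ by \eqref{M}. If $\mu$ is solvable, then $D$ has values in the nilradical, so $B_\mu D=0=DB_\mu$. In the unimodular solvable case, $D$ therefore commutes with $\Ric_\mu$.

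Finally, $\mu_A$ is the bracket on the Euclidean space $\RR X_0\oplus\RR^{n-1}$ for which $\RR^{n-1}$ is an abelian ideal on which the unit vector $X_0$ acts by $A$. Its Ricci operator is
\begin{equation}\label{aa}
\Ric_{\mu_A}=\begin{bmatrix}-|S(A)|^2&0\\0&\frac12[A,A^{\top}]-(\tr A)S(A)\end{bmatrix}.
\end{equation}

\begin{thebibliography}{LW2}

\bibitem[B]{B} A. Besse, {\it Einstein manifolds}, Springer, 1987.

\bibitem[BL]{BL} C. B\"ohm and R. A. Lafuente, The Ricci flow on solvmanifolds of real type, {\it Adv. Math.} {\bf 352} (2019), 516--540.

\bibitem[FLS]{FLS} E. Fusi, R. A. Lafuente and J. Stanfield, Homogeneous generalized Ricci flows II, arXiv:2608.25619.

\bibitem[GRS]{GRS} V. Georgoulas, J. W. Robbin and D. A. Salamon, {\it The moment-weight inequality and the Hilbert--Mumford criterion}, Lecture Notes in Math. 2297, Springer, 2021; arXiv:1311.0410.

\bibitem[H]{H} J. Heber, Noncompact homogeneous Einstein spaces, {\it Invent. Math.} {\bf 133} (1998), 279--352.

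\bibitem[HS]{HS} H. Hirai and K. Sakabe, Gradient descent for unbounded convex functions on Hadamard manifolds and its applications to scaling problems, arXiv:2404.09746.

\bibitem[J]{J} M. Jablonski, Distinguished orbits of reductive groups, {\it Rocky Mountain J. Math.} {\bf 42} (2012), 1521--1549.

\bibitem[L1]{L1} J. Lauret, A canonical compatible metric for geometric structures on nilmanifolds, {\it Ann. Global Anal. Geom.} {\bf 30} (2006), 107--138; arXiv:math/0410579.

\bibitem[L2]{L2} J. Lauret, Ricci soliton solvmanifolds, {\it J. Reine Angew. Math.} {\bf 650} (2011), 1--21.

\bibitem[L3]{L3} J. Lauret, Curvature flows for almost-hermitian Lie groups, {\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 7453--7480.

\bibitem[LW1]{LW1} J. Lauret and C. E. Will, The Ricci pinching functional on solvmanifolds, arXiv:1808.01380.

\bibitem[LW2]{LW2} J. Lauret and C. E. Will, The Ricci pinching functional on solvmanifolds II, arXiv:1907.08014.

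\bibitem[LeW]{LeW} H.-V. L\^e and G. Wang, Anti-complexified Ricci flow on compact symplectic manifolds, {\it J. Reine Angew. Math.} {\bf 530} (2001), 17--31.

\bibitem[M]{M} J. Milnor, Curvatures of left invariant metrics on Lie groups, {\it Adv. Math.} {\bf 21} (1976), 293--329.

\end{thebibliography}

\end{document}
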